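\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp Growth Conditions in the Local Borg--Marchenko Theorem]{Sharp Growth Conditions in the Local Borg--Marchenko Theorem for Strongly Singular Potentials}
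\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a local Borg--Marchenko theorem for singular Weyl functions which does not require the underlying entire fundamental systems to be of finite growth order. The usual assumption that the two solutions $\phi_0$, $\phi_1$ attached to the singular endpoints be asymptotically equal is weakened to $\log|\phi_1/\phi_0|=o(|z|)$. If the Dirichlet and Neumann eigenvalues are polynomially separated, then $o(|z|^{3/2})$ is enough. Under the same conditions the spectral measure determines the operator up to a translation. Examples show that in neither condition can $o$ be replaced by $O$, and that a second solution of finite order need not exist. As an application we treat all potentials which grow monotonically and superlinearly towards $-\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a self-adjoint Schr\"odinger operator
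\be
H=-\frac{d^2}{dx^2}+q(x),\qquad x\in(a,b),
\ee
in $L^2(a,b)$, where $q$ is real and locally integrable. When $a$ is regular, the Weyl function determines $q$ by the theorem of Borg and Marchenko. Its local version, due to Simon \cite{si} and Gesztesy and Simon \cite{gs} (see also Bennewitz \cite{ben}), says that two potentials agree near $a$ exactly when their Weyl functions are exponentially close.

A Weyl function $M(z)$ and a scalar spectral measure $\rho$ continue to exist as long as the endpoint $a$ creates no essential spectrum \cite{gz}, \cite{kst}. They are defined by means of an entire fundamental system $\phi(z,x)$, $\theta(z,x)$, with $\phi$ in the domain of $H$ near $a$. Such a system is far from unique, since $\phi$ may be multiplied by any real entire function without zeros. A uniqueness theorem for two operators $H_0$, $H_1$ therefore has to restrict the quotient
\be\label{defh}
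h(z)=\frac{\phi_1(z,x_1)}{\phi_0(z,x_0)},
\ee
where $x_0$, $x_1$ are fixed interior points.

Kostenko, Sakhnovich, and Teschl \cite[Thm.~7.2]{kst} obtained a local Borg--Marchenko theorem assuming $h(z)\to1$ along suitable rays. They also required $a$ to be finite, and the Dirichlet and Neumann eigenvalues on $(a,c)$ to be bounded below, of convergence exponent $\frac12$, and polynomially separated. The separation served to produce a solution $\theta$ of finite growth order. Eckhardt and Teschl \cite[Thm.~4.2]{et} extended the theorem to all fundamental systems of finite order, still with $h\to 1$ or at least with $h$ and $1/h$ bounded along the rays. Whether $\theta$ can always be chosen of the same order as $\phi$ was left undecided there. Distributional potentials were included in \cite{egnt}, and Langer and Woracek \cite{lw} proved a local theorem by Pontryagin space methods for a class of problems whose spectral measures grow at most like a power.

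As for the spectral measure, Eckhardt \cite[Thm.~4.1]{eck} deduced from de Branges' ordering theorem that $\rho_0=\rho_1$ makes $H_1$ a translate of $H_0$ provided $h$ is of bounded type in the upper half plane. This is automatic when the $\phi_j$ have order less than one, but hard to verify otherwise. For higher orders, \cite[Thm.~5.2]{et} covers operators with purely discrete spectrum and $h\to1$. An example in \cite{eck}, in which $h$ has infinite order, shows that some restriction is unavoidable.

Two questions remain. Does the growth of $\theta$ matter at all? And how much has to be known about $h$? We show that the growth of $\theta$ is irrelevant, and we determine the critical growth rates for $h$. Suppose that $h$ and $1/h$ are of finite order in an averaged sense; the four solutions themselves may be of infinite order. Then the condition $h\to1$ along the rays can be replaced by
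\be\label{intro1}
\log|h(z)|=o(|z|).
\ee
If one keeps the separation hypothesis of \cite{kst}, it can even be replaced by
\be\label{intro2}
\log|h(z)|=o(|z|^{3/2}).
\ee
Under either condition we prove the local Borg--Marchenko theorem (Theorem~\ref{thm:main}) and show that the spectral measure determines the operator up to a translation, whatever the spectral type (Corollary~\ref{cor:global}). In particular, no asymptotic information is needed for solutions of order less than $1$, or less than $\frac32$ in the separated case. Both conclusions fail if $o$ is changed to $O$ in \eqref{intro1} or in \eqref{intro2}.

Section~\ref{sec:swm} collects the background. In Section~\ref{sec:growth} we use the positivity of $\rho_1$ to show that closeness of the Weyl functions implies a local Parseval identity for $\phi_0$ with respect to $\rho_1$. This step takes the place of Bennewitz's argument and involves no hypothesis on $h$. Section~\ref{sec:sep} contains estimates near the positive real axis, and Section~\ref{sec:pairs} a theorem on pairs of entire functions which are never large simultaneously. For the exponent one, this is the lemma behind de Branges' ordering theorem \cite{db}; see Kotani \cite{ko} for spaces of minimal exponential type and \cite{abb} for further variants. The passage to $\frac32$ is the main new point. The uniqueness results follow in Section~\ref{sec:bm} and are applied to monotone potentials in Section~\ref{sec:ap}. Section~\ref{sec:ex} contains the counterexamples, among them an operator for which $\phi$ has order $\frac12$ while every accompanying $\theta$ has infinite order.

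\section{The singular Weyl function and its spectral measure}
\label{sec:swm}

Let $-\infty\le a<b\le\infty$, let $q\in L^1_{\mathrm{loc}}(a,b)$ be real, and let $H$ be a self-adjoint realization of $\tau=-d^2/dx^2+q$ with separated boundary conditions. We write $H^D_{(a,c)}$ and $H^N_{(a,c)}$ for its restrictions to $(a,c)$ with a Dirichlet and a Neumann condition at $c$. The letter $C$ denotes positive constants, and statements along a ray refer to $|z|\to\infty$. All operators in this paper are subject to

\begin{hypothesis}\label{hyp:gen}
The operator $H^D_{(a,c)}$ has purely discrete spectrum for some $c\in(a,b)$.
\end{hypothesis}

By \cite[Sect.~2]{kst} this is equivalent to the existence of real entire solutions $\phi(z,x)$, $\theta(z,x)$ of $\tau u=zu$ with $W(\theta,\phi)=\theta\phi'-\theta'\phi=1$ and with $\phi$ in the domain of $H$ near $a$. The solution $\phi$ is unique up to a real entire factor without zeros. It can be chosen of growth order at most $s$ if and only if the eigenvalues of $H^D_{(a,c)}$ have convergence exponent at most $s$ \cite[Thm.~3.1]{et}.

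The singular Weyl function $M(z)$, $z\in\C\setminus\R$, is defined by requiring $\psi=\theta+M\phi$ to lie in the domain of $H$ near $b$. Stieltjes inversion associates a measure $\rho$ with $M$, and the transformation
\be
\hat g(z)=\int_a^b\phi(z,x)g(x)\,dx,
\ee
defined for $g\in L^2(a,b)$ vanishing near $b$, extends to a unitary map $U:L^2(a,b)\to L^2(\R,d\rho)$ which turns $H$ into multiplication by $\lam$ \cite[Sect.~3]{kst}. Multiplying $\phi$ by a real entire function without zeros divides $d\rho$ by the square of this function.

We say that a function $F$, holomorphic in $\C\setminus\R$, has the \emph{jump} $d\nu$ if for every bounded open interval $I$ the difference $F(z)-\int_I(\lam-z)^{-1}d\nu(\lam)$ extends holomorphically across $I$. In this case $GF$ has the jump $G\,d\nu$ for every entire $G$. The integral representation \cite[Thm.~4.1]{kst} shows that $M$ has the jump $d\rho$.

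The Lagrange identity gives
\be\label{kernel}
K_x(z,w):=\int_a^x\phi(z,t)\phi(w,t)\,dt=\frac{\phi(w,x)\phi'(z,x)-\phi'(w,x)\phi(z,x)}{w-z}.
\ee
Hence $m_-(z,x)=-\phi'(z,x)/\phi(z,x)$ is a Herglotz function with
\be\label{imm}
K_x(z,z^*)=|\phi(z,x)|^2\,\frac{\im m_-(z,x)}{\im z}.
\ee
The diagonal $\phi(z,x)\psi(z,x)$ of the Green function is a Herglotz function as well. A Herglotz function $m$ whose measure is supported in $\Sigma\subseteq\R$ obeys
\be\label{herg}
|m(z)|\le C(1+|z|^2)\bigl(1+\dist(z,\Sigma)^{-1}\bigr).
\ee
Along every nonreal ray we have, by \cite[Lem.~2.4 and Lem.~4.1]{et},
\be\label{asym}
\phi(z,x)=\phi(z,x')\,\E^{(x-x')\sqrt{-z}}(1+o(1)),\qquad \phi(z,x)\psi(z,x)=o(1),
\ee
where $\re\sqrt{-z}>0$.

Finally, $\cB(x)=\{\hat g\,|\,g\in L^2(a,x)\}$, normed by $\|g\|$, is the de Branges space generated by $E(z,x)=\phi(z,x)+\I\phi'(z,x)$ \cite[Thm.~3.2]{eck}. Its reproducing kernel is $K_x(z,w^*)$, and $E(\cdot,x)$ has no real zeros. A function is of \emph{bounded type} if it is a quotient of two bounded holomorphic functions in the upper half plane $\C_+$. Herglotz functions and entire functions of order less than one have this property.

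\begin{theorem}[{\cite[Thm.~35]{db}}]\label{thm:db}
Let the de Branges spaces generated by $E_0$ and $E_1$ be isometrically contained in the same space $L^2(\R,d\rho)$. If $E_1/E_0$ is of bounded type and has neither zeros nor poles on $\R$, then one of the two spaces contains the other.
\end{theorem}

\section{Growth rates off the real axis}
\label{sec:growth}

For $F$ holomorphic in $\C\setminus\R$ put
\be
T(r,F)=\frac1{r^2}\int_{|z|<r}\log^+|F(z)|\,d^2z,
\ee
where $d^2z$ is area measure. We say that $F$ has \emph{order at most $s$} if $T(r,F)=O(r^p)$ for every $p>s$. Since $\log^+|F|$ is subharmonic,
\be\label{submean}
\log^+|F(z)|\le\frac{2r^2}{(\im z)^2}\,T(2r,F),\qquad |z|\le r.
\ee
For the same reason our definition agrees with the usual one when $F$ is entire. Functions of order at most $s$ form a ring, which contains all Herglotz functions by \eqref{herg}. If $F\not\equiv0$ is entire with only real zeros, Jensen's formula gives
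\be\label{jensen}
T(r,1/F)\le T(r,F)+O(1).
\ee

Let $s\ge\frac12$. A finite system of nonreal rays emanating from the origin is \emph{$s$-admissible} if it is symmetric with respect to $\R$ and cuts the plane into sectors of opening less than $\pi/s$. Any pair of conjugate rays is $\frac12$-admissible, and the imaginary axis is $s$-admissible for every $s<1$.

The following lemma is a Phragm\'en--Lindel\"of principle in which holomorphy across $\R$ is replaced by a sign condition.

\begin{lemma}\label{lem:pos}
Let $F$ have order at most $s$ and a nonnegative jump $d\nu$. If $-zF(z)\to\ell\in\C$ along an $s$-admissible system of rays, then $\nu(\R)=\ell$.
\end{lemma}

\begin{proof}
Let $G$ be one of the rhombi or circular sectors appearing below. If $\varphi$ is holomorphic in $G$, continuous on $\overline G$, and $O(|\im z|)$ on $\partial G$, then
\be\label{cauchy}
\int_{G\cap\R}\varphi\,d\nu=-\frac1{2\pi\I}\oint_{\partial G}\varphi(z)F(z)\,dz.
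\ee
This follows from the definition of the jump together with the theorems of Fubini and Cauchy. The two real points $\lam\in\partial G$ contribute nothing, since $\oint\varphi(z)(z-\lam)^{-1}dz=0$ by dominated convergence from real points outside $\overline G$.

We first derive a crude bound. Fix $p>s$, let $R\ge1$, and put $w=z/(2R)$. Let $G$ be the rhombus with vertices $w=\pm1,\pm\I/10$. On its boundary $|\arg(1-w^2)|\le\frac15$ and $|1-w^2|\le C|\im w|$, so that $\re\bigl((1-w^2)^{-2}\bigr)\ge C^{-1}(\im w)^{-2}$. On the other hand, $\log^+|F|\le CR^p(\im w)^{-2}$ by \eqref{submean}. Thus, for a large constant $C_0$ independent of $R$, the function
\[
\varphi(z)=\exp\bigl(-C_0R^p(1-w^2)^{-2}\bigr)
\]
satisfies $|\varphi F|\le1$ on $\partial G$. It is positive on $G\cap\R$ and at least $\exp(-2C_0R^p)$ on $[-R,R]$. Since $\nu\ge0$, formula \eqref{cauchy} yields $\nu([-R,R])\le\exp(CR^p)$.

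Now $F(z)-\int_{(-2R,2R)}(\lam-z)^{-1}d\nu(\lam)$ is holomorphic in $|z|<2R$, and the mean of $\log^+$ of its modulus over this disk is $O(R^p)$. It is therefore bounded by $\exp(CR^p)$ in $|z|\le R$, and we obtain
\be\label{crude}
|F(z)|\le\frac{\exp(CR^p)}{|\im z|},\qquad|z|\le R.
\ee

Next let $|\arg z|<\alpha$ be the sector of our system which contains the positive axis, and choose $s<p<p'<\pi/(2\alpha)$. Apply \eqref{cauchy} with $G=\{z\,|\,|\arg z|<\alpha,\ 0<|z|<R\}$ and
\[
\varphi(z)=\frac{z}{(1+z)^2}\Bigl(1-\frac zR\Bigr)\exp(-\eps z^{p'}),\qquad\eps>0.
\]
By \eqref{crude} the integral over the arc tends to zero as $R\to\infty$. On the two radii $|F(z)|\le C/|z|$, and hence $|\varphi F|\le C(1+|z|)^{-2}$ uniformly in $R$ and $\eps$. Letting $R\to\infty$ and then $\eps\downarrow0$, we find $\int_0^\infty\lam(1+\lam)^{-2}d\nu(\lam)<\infty$. The same reasoning applies to $-F(-z)$, so $(1+|\lam|)^{-1}$ is $\nu$-integrable.

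Consequently $F(z)-\int_\R(\lam-z)^{-1}d\nu(\lam)$ is an entire function of order at most $s$ which tends to zero along our rays. It vanishes identically by the theorems of Phragm\'en--Lindel\"of and Liouville. In particular,
\[
\im z\,\im F(z)=\int_\R\frac{(\im z)^2}{|\lam-z|^2}\,d\nu(\lam).
\]
The left-hand side is bounded along a ray, so $\nu$ is finite by Fatou's lemma. Dominated convergence then gives $-zF(z)\to\nu(\R)$.
\end{proof}

Let now $H_0$ and $H_1$ be two operators on intervals $(a_0,b_0)$ and $(a_1,b_1)$, with arbitrary fundamental systems as in Section~\ref{sec:swm}. All associated objects carry the corresponding index.

\begin{lemma}\label{lem:pars}
Let $d\in(a_0,b_0)$ and let $f$ be entire. Suppose that
\be\label{defDelta}
\Delta(z)=\phi_0(z,d)^2\bigl(M_1(z)-M_0(z)-f(z)\bigr)
\ee
has order at most $s$ and is bounded along an $s$-admissible system of rays. Then $\cB_0(x)$ is isometrically contained in $L^2(\R,d\rho_1)$ for every $x\in(a_0,d)$.
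\end{lemma}

\begin{proof}
Let $g\in L^2(a_0,x)$ be real and let $\hat g$ be its transform with respect to $\phi_0$. The function
\[
F(z)=\int_\R\frac{\hat g(\lam)^2}{\lam-z}\,d\rho_0(\lam)+\frac{\hat g(z)^2}{\phi_0(z,d)^2}\,\Delta(z)
\]
has the jump $\hat g^2d\rho_0+\hat g^2(d\rho_1-d\rho_0)=\hat g^2d\rho_1\ge0$. By \eqref{imm} and the Cauchy--Schwarz inequality,
\[
|\hat g(z)|^2\le\|g\|^2|\phi_0(z,x')|^2\,\frac{\im m_{-,0}(z,x')}{\im z},\qquad x'\ge x.
\]
The choice $x'=d$ shows that $\hat g/\phi_0(\cdot,d)$ has order zero, so $F$ has order at most $s$. The choice $x'=x$ and \eqref{asym} show that this quotient decays faster than any power along nonreal rays. Hence $-zF(z)\to\|g\|^2$ along our rays, and Lemma~\ref{lem:pos} gives $\int\hat g^2d\rho_1=\|g\|^2$. For complex $g$ consider real and imaginary parts.
\end{proof}

\section{Estimates near the positive axis}
\label{sec:sep}

We return to a single operator and abbreviate
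\be
\Phi(z,x)=|\phi(z,x)|+|\phi'(z,x)|.
\ee
If $x$, $x'$ stay in a compact subinterval, the usual estimates for solutions of the initial value problem (see \cite[Chap.~9]{te}) give
\be\label{transfer}
|\phi(z,x')|+\lam^{-1/2}|\phi'(z,x')|\le C\,\Phi(z,x),\qquad \lam\ge1,\quad|z-\lam|\le1.
\ee
Our first lemma is a weak form of the classical asymptotics of spectral functions.

\begin{lemma}\label{lem:mass}
Let $\cB(x)$ be isometrically contained in $L^2(\R,d\nu)$. Then there is an $L>0$ such that, for all large $\lam$,
\be
\int_\R\frac{\Phi(t,x)^2}{1+t^2}\,d\nu(t)<\infty\qquad\text{and}\qquad
\int_{|t-\lam|\le L\sqrt\lam}\Phi(t,x)^2\,d\nu(t)\ge\frac1L.
\ee
\end{lemma}

\begin{proof}
The functions $K_x(\pm\I,\cdot)$ belong to $\cB(x)$. Since $m_-(\I,x)$ is not real, \eqref{kernel} shows that $\phi(t,x)$ and $\phi'(t,x)$ are linear combinations of $(t\mp\I)K_x(\pm\I,t)$. This proves the first claim.

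Fix a nonzero $\chi\in C_c^\infty(a,x)$ and let $u$ solve $\tau u=\lam u$ with $u(x)=1$, $u'(x)=\I\sqrt\lam$. On the support of $\chi$ we have $|u|\to1$ and $u'=O(\sqrt\lam)$ uniformly as $\lam\to\infty$. For $g=\chi u$, the function $(\tau-\lam)g=-2\chi'u'-\chi''u$ has the transform $(t-\lam)\hat g(t)$. Therefore
\[
\int_\R|\hat g|^2d\nu\to\|\chi\|^2,\qquad\int_\R(t-\lam)^2|\hat g(t)|^2d\nu(t)\le C\lam.
\]
By Chebyshev's inequality, $|\hat g|^2d\nu$ gives mass at least $\frac12\|\chi\|^2$ to $|t-\lam|\le L\sqrt\lam$ if $L$ and $\lam$ are large. It remains to note that $|\hat g(t)|\le C\,\Phi(t,x)$ for $t\ge1$ by \eqref{transfer}.
\end{proof}

The next condition is the separation assumption of \cite[Hyp.~6.1~(ii)]{kst}, in the form used in \cite[Sect.~3]{et}.

\begin{hypothesis}\label{hyp:sep}
There are $c\in(a,b)$ and $r>0$ such that all but finitely many of the disks $|z-\xi|<|\xi|^{-r}$, where $\xi\ne0$ runs through the eigenvalues of $H^D_{(a,c)}$ and $H^N_{(a,c)}$, are pairwise disjoint.
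\end{hypothesis}

It implies that these eigenvalues have a finite convergence exponent, so that $\phi$ can be chosen of finite order.

\begin{lemma}\label{lem:slow}
Assume Hypothesis~\ref{hyp:sep} and let $\phi$ be of finite order. For every $x\in(a,b)$ there is an $N$ such that, for all large $\lam>0$,
\be
\lam^{-N}\le\frac{\Phi(z,x)}{\Phi(\lam,x)}\le\lam^N,\qquad|z-\lam|\le\lam^{-N}.
\ee
\end{lemma}

\begin{proof}
By \eqref{transfer} it suffices to take $x=c$. For large $\lam$ the disk $|z-\lam|<\frac14\lam^{-r}$ contains at most one of the points $\xi$. Hence one of the functions $\phi(\cdot,c)$, $\phi'(\cdot,c)$ has no zero there. Call it $F$ and call the other one $\tilde F$. On the concentric disk of half the radius, $\tilde F/F$ is bounded by a fixed power of $\lam$ by \eqref{herg}, because it equals $-m_-$ or $-1/m_-$. The same is true of the logarithmic derivative of $F$ with respect to $z$, as one sees from the Hadamard factorization. Thus, for $N$ large, $|F|$ varies by at most a factor $2$ in $|z-\lam|\le\lam^{-N}$, and $|F|\le\Phi\le\frac12\lam^N|F|$ there.
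\end{proof}

\section{Pairs of entire functions}
\label{sec:pairs}

This section is purely function theoretic. For an entire function $A$ we write $\cM(r,A)=\max_{|z|\le r}\log^+|A(z)|$. Our main tool is the inequality which underlies the Denjoy--Carleman--Ahlfors theorem.

\begin{theorem}[Carleman]\label{thm:carl}
Let $w_1,\dots,w_n$, $n\ge2$, be bounded, continuous, nonnegative subharmonic functions in $|z|<R$, at most one of which is nonzero at any given point. Then
\be
\prod_{j=1}^n\sup_{|z|\le r}w_j\le C_n\Bigl(\frac rR\Bigr)^{n^2/2}\prod_{j=1}^n\sup_{|z|<R}w_j,\qquad 0<r<R.
\ee
\end{theorem}

\begin{proof}
We may assume that $4r<R$ and that the left-hand side is positive. Then every set $\{w_j>0\}$ meets every circle $|z|=t$, $r<t<R$, and none contains it. Let $\vartheta_j(t)$ be the angular measure of the intersection. The Carleman--Tsuji estimate of harmonic measure \cite[Thms.~III.67 and III.68]{ts} gives
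\[
\sup_{|z|\le r}w_j\le C\exp\Bigl(-\pi\int_{2r}^{R/2}\frac{dt}{t\,\vartheta_j(t)}\Bigr)\sup_{|z|<R}w_j.
\]
Multiply these inequalities and use that $\sum\vartheta_j\le2\pi$ implies $\sum\vartheta_j^{-1}\ge n^2/(2\pi)$.
\end{proof}

We will meet pairs of entire functions which satisfy
\be\label{minAB}
\min\bigl(|A(z)|,|B(z)|\bigr)\le C\,\frac{1+|z|}{|\im z|},\qquad z\in\C\setminus\R.
\ee
The singularity on the real axis can be removed at a polynomial cost.

\begin{lemma}\label{lem:min}
If $A$ and $B$ are entire of finite order and satisfy \eqref{minAB}, then $\min(|A(z)|,|B(z)|)\le C(1+|z|)^n$ on $\C$ for some integer $n$.
\end{lemma}

\begin{proof}
Fix $z_0$ and put $r=2+|z_0|$, $\delta=r^{-N}$. For a suitable constant $C_1$, at least one of the subharmonic functions
\[
w_A=\log^+\frac{|A|}{C_1r^{N+1}},\qquad w_B=\log^+\frac{|B|}{C_1r^{N+1}}
\]
vanishes at each point with $|z-z_0|\le1$ and $|\im z|\ge\delta$. Let $\Pi(t)$ be the product of their maxima over $|z-z_0|\le t$. If $4\delta\le t\le1$, at most one third of the circle $|z-z_0|=t$ lies in the strip $|\im z|<\delta$. Hence one of $w_A$, $w_B$ vanishes on at least one third of this circle. The normalized Poisson kernel is at least $\frac13$ at half the radius, so $\Pi(t/2)\le\frac89\Pi(t)$. Iteration gives
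\[
w_A(z_0)w_B(z_0)\le C\delta^{\log_2(9/8)}\cM(r,A)\cM(r,B).
\]
For large $N$ the right-hand side is bounded independently of $z_0$, and the claim follows with $n=N+1$.
\end{proof}

Call an entire function $A$ \emph{pinned} if there are $L,N>0$ such that, for every large $\lam>0$, we have $|A|\le\lam^N$ on some closed disk of radius $\lam^{-N}$ whose center is within distance $L\sqrt\lam$ of $\lam$. Small as these disks are, they lower the growth order on the positive axis by $\frac12$.

\begin{lemma}\label{lem:pin}
If $A$ is pinned, then for all large $\lam>0$
\be
\log^+|A(\lam)|\le C\bigl(1+\lam^{-1/2}\cM(2\lam,A)\bigr)\log\lam.
\ee
\end{lemma}

\begin{proof}
Put $\ell=8L\sqrt\lam$, $n=\lfloor\lam/(2\ell)\rfloor$, $m=\cM(2\lam,A)$, and
\[
w(\zeta)=\log|A(\lam+\ell\zeta)|-N\log(2\lam).
\]
Then $w\le m$ for $|\zeta|\le n$. Moreover, for each integer $|k|\le n$ we have $w\le0$ on a disk of radius $n^{-C}$ whose center $\zeta_k$ satisfies $|\zeta_k-k|\le\frac14$. Let $G$ be what remains of $|\zeta|<n$ after these closed disks are removed, and set
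\[
S(\zeta)=\sin(\pi\zeta)\prod_{|k|\le n}\frac{\zeta-\zeta_k}{\zeta-k}.
\]
Given $\zeta\in\overline G$, let $k_0$ be an integer nearest to $\zeta$. Each factor with $k\ne k_0$ differs from $1$ by at most $1/(2|k-k_0|)$. Furthermore, $n^{-C}\le|\zeta-\zeta_{k_0}|\le n+1$, and $|\sin(\pi\zeta)/(\zeta-k_0)|$ is comparable to $\E^{\pi|\im\zeta|}/(1+|\im\zeta|)$. Hence
\[
\bigl|\log|S(\zeta)|-\pi|\im\zeta|\bigr|\le C_1\log n,\qquad\zeta\in\overline G.
\]
The function
\[
V(\zeta)=\frac m{n^2}\Bigl(\re(\zeta^2)+\frac{2n}\pi\bigl(\log|S(\zeta)|+C_1\log n\bigr)\Bigr)
\]
is therefore harmonic in $G$ and satisfies $V\ge mn^{-2}(\re(\zeta^2)+2n|\im\zeta|)\ge m|\zeta|^2/n^2$ on $\overline G$. So $w\le V$ on $\partial G$ and thus in $G$. Either $0\notin G$ and $w(0)\le0$, or $w(0)\le V(0)\le Cmn^{-1}\log n$.
\end{proof}

\begin{theorem}\label{thm:pair}
Let $A$ and $B$ be real entire functions satisfying \eqref{minAB}. Suppose that $\cM(r,A)+\cM(r,B)=o(r^\gamma)$, where either $\gamma=1$, or $\gamma=\frac32$ and both functions are pinned. Then $A$ or $B$ is a polynomial.
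\end{theorem}

\begin{proof}
Suppose not. With $n$ from Lemma~\ref{lem:min}, subtract from $A$ and $B$ their Taylor polynomials of degree $n-1$, divide by $z^n$, and multiply by a small positive constant. This preserves our assumptions, so we may suppose that $A$, $B$ are nonconstant and that $\{|A|>1\}$ and $\{|B|>1\}$ are disjoint. If $\gamma=1$, Theorem~\ref{thm:carl} applied to $\log^+|A|$ and $\log^+|B|$ gives a contradiction as $R\to\infty$. From now on let $\gamma=\frac32$.

We first claim that $A$ or $B$ is bounded on the negative axis. The set $\{|A|>1\}$ is connected. Otherwise the restrictions of $\log|A|$ to two of its components, extended by zero, together with $\log^+|B|$ would contradict Theorem~\ref{thm:carl} with $n=3$ as $R\to\infty$. Likewise $\{|B|>1\}$ is connected. If the claim failed, there would be real points $t_1<t_2<t_3<t_4$ with $t_1,t_3$ in the first set and $t_2,t_4$ in the second. Both sets are symmetric with respect to $\R$, so each pair can be joined within its set by a path in the closed upper half plane. Two such paths with alternating endpoints must meet, which is impossible.

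Say $A$ is bounded on the negative axis, and let $\kappa\le\frac32$ be its order. Fix $\beta$ with $\max(\kappa-\frac12,0)<\beta<\frac76$. By Lemma~\ref{lem:pin},
\be\label{Areal}
\log^+|A(\lam)|\le C(1+|\lam|)^\beta,\qquad\lam\in\R.
\ee
We now propagate this bound into $\Omega=\{z\in\C_+\,|\,|A(z)|>1\}$. Let $\omega_R$ be the harmonic measure of the circle $|z|=R$ in (each component of) $\Omega\cap\{|z|<R\}$. Extend it by $1$ to the rest of $\Omega$ and by $0$ to $\C\setminus\Omega$. Every boundary point lies on an arc contained in the complement and is therefore regular. So $\omega_R$ is continuous and subharmonic in $|z|<R$, as well as continuous and superharmonic in $\Omega$.

Let $r\ge1$ be so large that $\cM(r,B)\ge1$. Apply Theorem~\ref{thm:carl} first to the two functions $\omega_R(z)$, $\omega_R(z^*)$, and then to these two together with $\log^+|B|$. Since $\cM(R,B)\le CR^{3/2}$, we obtain
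\be\label{omega}
\omega_R(z)\le C\min\Bigl(\frac rR,\frac{r^{9/4}}{R^{3/2}}\Bigr)\le Cr^{1/4}\Bigl(\frac rR\Bigr)^{7/6},\qquad|z|\le r<R.
\ee
The last step is the geometric mean with weights $\frac23$ and $\frac13$. In $\Omega\cap\{|z|<2^nr\}$ the maximum principle gives
\[
\log|A|\le Cr^\beta+C\sum_{k=1}^{n-1}(2^kr)^\beta\,\omega_{2^kr}+\cM(2^nr,A)\,\omega_{2^nr}.
\]
Indeed, the right-hand side is superharmonic. Near a real boundary point with $2^kr<|\lam|\le2^{k+1}r$ we have $\omega_{2^kr}=1$ in $\Omega$, so \eqref{Areal} takes care of the real part of the boundary. At the other boundary points either $|A|=1$ or $\omega_{2^nr}=1$.

For $|z|\le r$ the last term tends to zero as $n\to\infty$, by the bound $Cr^{9/4}R^{-3/2}$ in \eqref{omega} and $\cM(R,A)=o(R^{3/2})$. The sum is $O(r^{\beta+1/4})$ because $\beta<\frac76$. By symmetry we conclude $\cM(r,A)=O(r^{\beta+1/4})$. As $\beta$ was arbitrary,
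\[
\kappa\le\max\bigl(\kappa-\tfrac12,0\bigr)+\tfrac14,
\]
which forces $\kappa\le\frac14$. But an entire function of order less than $\frac12$ which is bounded on a ray is constant by the Phragm\'en--Lindel\"of theorem. This contradiction completes the proof.
\end{proof}

\section{The local Borg--Marchenko theorem}
\label{sec:bm}

Consider again two operators $H_0$, $H_1$ satisfying Hypothesis~\ref{hyp:gen}, and define $h$ by \eqref{defh} with some $x_j\in(a_j,b_j)$.

\begin{hypothesis}\label{hyp:h}
One of the following holds.
\begin{enumerate}
\item[(a)] For some $s\ge\frac12$, the functions $h$ and $1/h$ have order at most $s$, and $\log|h(z)|=o(|z|)$ along an $s$-admissible system of rays.
\item[(b)] Both operators satisfy Hypothesis~\ref{hyp:sep}, and (a) holds with $o(|z|^{3/2})$ in place of $o(|z|)$.
\item[(c)] The function $h$ is of bounded type.
\end{enumerate}
\end{hypothesis}

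None of these conditions depends on $x_0$ and $x_1$. In fact, $\phi(z,x')/\phi(z,x)=u_1(z)-m_-(z,x)u_2(z)$ with entire functions $u_1$, $u_2$ of order at most $\frac12$. So this quotient has order at most $\frac12$ and is of bounded type, and along rays it is controlled by \eqref{asym}.

Condition (c) is the one used in \cite{eck}. We now reduce the other two to it. The auxiliary functions $A$ and $B$ below are adapted from de Branges' proof of Theorem~\ref{thm:db}.

\begin{lemma}\label{lem:bt}
Let $c\in(a_0,b_0]$ and suppose that $\cB_0(x)$ is isometrically contained in $L^2(\R,d\rho_1)$ for all $x\in(a_0,c)$. Then each of the conditions (a), (b) implies (c).
\end{lemma}

\begin{proof}
Take $x_0<c$ and suppress the argument $x_j$ in $\phi_j$, $\phi_j'$, and $\Phi_j$. For $j=0,1$ there is a real nonzero $G_j\in L^2(\R,d\rho_1)$ orthogonal to $\cB_j(x_j)$, namely the $\phi_j$-transform of the characteristic function of a short interval $(x_j,x_j+\eps)$. Write $\cC[u](z)=\int_\R u(\lam)(\lam-z)^{-1}d\rho_1(\lam)$. Lemma~\ref{lem:mass} applies to both operators with $\nu=\rho_1$. Hence the functions $\cC[\phi_iG_j]$ and $\cC[\phi_i'G_j]$ are well defined, are differences of Herglotz functions, and are bounded by $C(1+|z|)/|\im z|$. Since $G_j$ is orthogonal to the kernels \eqref{kernel},
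\be\label{swap}
\phi_j'\,\cC[\phi_jG_j]=\phi_j\,\cC[\phi_j'G_j].
\ee
Note that $\cC[\phi_jG_j]$ does not vanish identically in $\C_+$. Otherwise $\cC[\phi_j'G_j]$ would vanish too, and Stieltjes inversion would give $\phi_jG_j=\phi_j'G_j=0$, that is, $G_j=0$.

Define
\be\label{defAB}
A=h\,\cC[\phi_0G_0]-\cC[\phi_1G_0],\qquad B=h^{-1}\cC[\phi_1G_1]-\cC[\phi_0G_1].
\ee
By \eqref{swap},
\[
\phi_0A=\phi_1\cC[\phi_0G_0]-\phi_0\cC[\phi_1G_0],\qquad
\phi_0'A=\phi_1\cC[\phi_0'G_0]-\phi_0'\cC[\phi_1G_0].
\]
Both expressions have zero jump and are thus entire. Since $\phi_0$ and $\phi_0'$ have no common zeros, $A$ is a real entire function, and so is $B$. Moreover,
\be\label{estAB}
|A|\le C\frac{1+|z|}{|\im z|}\bigl(1+|h|\bigr),\qquad|B|\le C\frac{1+|z|}{|\im z|}\bigl(1+|h|^{-1}\bigr),
\ee
which implies \eqref{minAB}.

Put $\gamma=1$ in case (a) and $\gamma=\frac32$ in case (b). By \eqref{estAB}, $A$ has order at most $s$ and $\log^+|A|=o(|z|^\gamma)$ along the rays. This gives $\cM(r,A)=o(r^\gamma)$. For $s<\gamma$ there is nothing to prove. For $s\ge\gamma$ apply the Phragm\'en--Lindel\"of theorem in each sector to $A(z)\exp(-\eps(\E^{-\I\alpha}z)^\gamma)$, where $\alpha$ is the direction of the bisector and $\eps>0$ is arbitrary. The same holds for $B$.

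In case (b) we also have to check that $A$ and $B$ are pinned. By \eqref{estAB} this is a matter of estimating $h$. Multiplying $\phi_0$ and $\phi_1$ by the same real entire function without zeros changes neither $h$ nor the assumption of the lemma, so for this estimate we may take $\phi_0$ of finite order. Then $\phi_1=h\phi_0$ and $\phi_1'=-m_{-,1}\phi_1$ are of finite order as well. By Lemma~\ref{lem:mass}, for large $\lam$ and $J=[\lam-L\sqrt\lam,\lam+L\sqrt\lam]$,
\[
\int_J\Phi_1^2\,d\rho_1\le C\lam^2\le CL\lam^2\int_J\Phi_0^2\,d\rho_1.
\]
So there is a $t\in J$ with $\Phi_1(t)\le C\lam\,\Phi_0(t)$. Let $\delta=\frac13t^{-N}$, where $N$ serves both operators in Lemma~\ref{lem:slow}. By that lemma and \eqref{herg},
\[
|h(z)|\le\bigl(1+|m_{-,0}(z)|\bigr)\frac{\Phi_1(z)}{\Phi_0(z)}
\]
is bounded by a fixed power of $\lam$ on the disk $|z-t-2\I\delta|\le\delta$. Thus $A$ is pinned. Interchanging the indices of $\Phi_0$ and $\Phi_1$ shows that $B$ is pinned.

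By Theorem~\ref{thm:pair}, $A$ or $B$ is a polynomial. Solving the corresponding equation in \eqref{defAB} for $h$ represents it as a quotient of functions of bounded type.
\end{proof}

We can now prove the main result. For the role of condition (iii) at a regular endpoint compare Remling \cite{re}.

\begin{theorem}\label{thm:main}
Let $H_0$, $H_1$ satisfy Hypothesis~\ref{hyp:gen} and assume Hypothesis~\ref{hyp:h}. For every $c\in(a_0,b_0]$ the following are equivalent.
\begin{enumerate}
\item[(i)] There is a $t\in\R$ with $a_1=a_0+t$ and $c+t\le b_1$ such that $q_1(x+t)=q_0(x)$ for almost all $x\in(a_0,c)$ and $\phi_1(z,x+t)=\pm\phi_0(z,x)$ there, with a fixed sign.
\item[(ii)] For every $d\in(a_0,c)$ there are an entire function $f$ and an $s\ge\frac12$ such that
\[
\phi_0(z,d)^2\bigl(M_1(z)-M_0(z)-f(z)\bigr)
\]
has order at most $s$ and is bounded along an $s$-admissible system of rays.
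\item[(iii)] For every $x\in(a_0,c)$ the space $\cB_0(x)$ is isometrically contained in $L^2(\R,d\rho_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Changing the signs of both $\phi_1$ and $\theta_1$ does not affect $M_1$, so we may assume the plus sign. Then $\theta_1(z,x+t)=\theta_0(z,x)-f(z)\phi_0(z,x)$ on $(a_0,c)$ with a real entire $f$. The function in (ii) equals $(\phi_1\psi_1)(z,d+t)-(\phi_0\psi_0)(z,d)$. It has order zero and tends to zero along nonreal rays by \eqref{asym}.

(ii) $\Rightarrow$ (iii). This is Lemma~\ref{lem:pars}.

(iii) $\Rightarrow$ (i). By Lemma~\ref{lem:bt}, $h$ is of bounded type. Hence so is $E_1/E_0=h\,(1-\I m_{-,1})/(1-\I m_{-,0})$, for any choice of base points. The rest of the argument is a local version of the one in \cite[Thm.~4.1]{eck}.

Fix $x\in(a_0,c)$. By Theorem~\ref{thm:db}, each $\cB_1(y)$ contains $\cB_0(x)$ or is contained in it. The former cannot hold for all $y$, because the spaces $\cB_1(y)$ have trivial intersection. The latter cannot hold for all $y$, because their union is dense in $L^2(\R,d\rho_1)$, while $\cB_0(x)$ is a proper closed subspace of $\cB_0(x')$ for $x<x'<c$. Since the chain $L^2(a_1,y)$ is continuous in $y$, it follows that $\cB_0(x)=\cB_1(\eta(x))$, with equal norms, for some $\eta(x)\in(a_1,b_1)$. Comparing reproducing kernels we get
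\[
\int_{a_0}^x\phi_0(z,y)\phi_0(w,y)\,dy=\int_{a_1}^{\eta(x)}\phi_1(z,y)\phi_1(w,y)\,dy,\qquad z,w\in\C.
\]
For $z=w^*=\I$ both integrands are positive and continuous. Thus $\eta$ is continuously differentiable, $\eta'>0$, and $\eta(x)\to a_1$ as $x\to a_0$. Differentiating with $w=z$ gives
\[
\phi_0(z,x)^2=\eta'(x)\,\phi_1(z,\eta(x))^2.
\]
Divide this identity by the same one at another point $x'$ and use \eqref{asym} to obtain $\eta(x)-\eta(x')=x-x'$. So $\eta(x)=x+t$ and $\phi_1(z,x+t)=\pm\phi_0(z,x)$. The sign is constant since neither side vanishes on $\C_+\times(a_0,c)$. The differential equation now yields $q_1(x+t)=q_0(x)$.
\end{proof}

\begin{corollary}\label{cor:global}
Assume Hypothesis~\ref{hyp:h}. If $\rho_0=\rho_1$, or equivalently if $M_1-M_0$ is entire, then $H_1$ is a translate of $H_0$.
\end{corollary}

\begin{proof}
Condition (iii) holds with $c=b_0$. After a translation, (i) says that $a_0=a_1$, $b_0\le b_1$, and $U_0=\pm U_1$ on $L^2(a_0,b_0)$. Both maps are unitary onto the same space, so $b_0=b_1$. Since both turn the respective operator into multiplication by $\lam$, we get $H_0=H_1$.
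\end{proof}

\begin{corollary}\label{cor:order}
Let $\phi_0$, $\phi_1$ have order at most $s$. Suppose that $s<1$, or that $s<\frac32$ and both operators satisfy Hypothesis~\ref{hyp:sep}. Then Theorem~\ref{thm:main} and Corollary~\ref{cor:global} hold without any further assumption on $h$.
\end{corollary}

\begin{proof}
By \eqref{jensen}, $h$ and $1/h$ have order at most $s$. By \eqref{submean}, $\log|h|=O(|z|^p)$ along nonreal rays for every $p>s$.
\end{proof}

For $s<1$ the global part of this statement is due to Eckhardt \cite{eck}.

\begin{remark}
If $\phi_j$, $\theta_j$, and $f$ have order at most $s$, then so have $h$, $1/h$, and $M_j=(\phi_j\psi_j-\phi_j\theta_j)/\phi_j^2$. All our order conditions are then automatic. For real $f$, any system of rays may be enlarged by its mirror image. If moreover $\phi_1(z,x)/\phi_0(z,x)\to1$ along a nonreal ray, then \eqref{asym} forces $t=0$ in (i). In this way one recovers the uniqueness statements of \cite[Thm.~7.2]{kst} and \cite[Thms.~4.2 and 5.2]{et}, in which $f$ is necessarily real.

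The order condition in (ii) cannot be omitted. By Carleman approximation \cite[Chap.~IV]{ga}, every continuous function on the part $|z|\ge1$ of finitely many rays can be approximated by an entire function at any prescribed rate. So (ii) would otherwise hold for all pairs of operators.
\end{remark}

\section{Applications to monotone potentials}
\label{sec:ap}

For potentials such as $x^2$ near $a=-\infty$ the solution $\phi$ has order at least one, and the approach of \cite{et} requires its precise asymptotics. Condition (b) allows us to treat a large class with no asymptotic analysis and no assumption at the right endpoint.

\begin{theorem}\label{thm:mono}
For $j=0,1$ let $a_j=-\infty$, and suppose that $q_j$ is nonincreasing near $-\infty$ with $q_j(x)/|x|\to\infty$ as $x\to-\infty$. Then $\phi_0$, $\phi_1$ can be chosen of order at most $\frac32$, and every such choice satisfies Hypothesis~\ref{hyp:h}~(b). In particular, if $d\rho_1(\lam)=\E^{\alpha+\beta\lam}d\rho_0(\lam)$ with some $\alpha,\beta\in\R$, then $H_1$ is a translate of $H_0$.
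\end{theorem}

\begin{proof}
We drop the index and fix $c$ in the interior of the interval of monotonicity. For large $\lam$ put $x_\lam=\inf\{x\,|\,q(x)\le\lam\}$, so that $c-x_\lam=o(\lam)$. To the left of $x_\lam$ the function $\phi(\lam,\cdot)^2$ is convex and integrable, hence positive and nondecreasing. By Sturm's oscillation and comparison theorems, $H^D_{(-\infty,c)}$ has at most $1+\pi^{-1}(c-x_\lam)\sqrt{\lam-q(c)}=o(\lam^{3/2})$ eigenvalues below $\lam$. So $\phi$ can be chosen of order at most $\frac32$. For any such choice, Hadamard's theorem and the standard bound for canonical products of genus one \cite[Lect.~4]{lev} give $\cM(r,\phi(\cdot,c))=o(r^{3/2})$. Hence $T(r,h^{\pm1})=o(r^{3/2})$ by \eqref{jensen}, and $\log|h|=o(|z|^{3/2})$ along every nonreal ray by \eqref{submean}.

It remains to verify Hypothesis~\ref{hyp:sep}, for which we use only $c-x_\lam=O(\lam)$. The function $\phi'^2+(\lam-q)\phi^2$ has the differential $-\phi^2dq\ge0$ on $(-\infty,c]$. Therefore $|\phi'(\lam,x)|\le C\lam^{1/2}\Phi(\lam,c)$ on $(x_\lam,c)$, and consequently $|\phi(\lam,x)|\le C\lam^{3/2}\Phi(\lam,c)$ for all $x\le c$. To the left of $x_{\lam+1}$ we have $(\phi^2)''\ge2\phi^2$, so $\phi(\lam,x)^2\le\phi(\lam,x_{\lam+1})^2\,\E^{x-x_{\lam+1}}$. Altogether $K_c(\lam,\lam)\le C\lam^4\Phi(\lam,c)^2$. By \eqref{kernel},
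\[
\frac d{d\lam}\arg\bigl(\phi'(\lam,c)+\I\phi(\lam,c)\bigr)=\frac{K_c(\lam,\lam)}{\phi(\lam,c)^2+\phi'(\lam,c)^2}\le C\lam^4.
\]
This argument grows by $\pi/2$ between neighboring Dirichlet and Neumann eigenvalues. Since the spectra are bounded below, Hypothesis~\ref{hyp:sep} holds with $r=5$.

For the last claim multiply $\phi_1$ by $\E^{(\alpha+\beta z)/2}$ and apply Corollary~\ref{cor:global}.
\end{proof}

\section{Counterexamples}
\label{sec:ex}

We begin with the exponent $\frac32$. For $k>0$ let $H_k$ be the Stark operator with potential $-kx$ on $\R$. With $\xi=-k^{1/3}x-k^{-2/3}z$, the Airy functions provide the fundamental system
\be
\phi_k(z,x)=k^{-1/6}\Ai(\xi),\qquad\theta_k(z,x)=\pi k^{-1/6}\Bi(\xi),
\ee
whose Wronskian is $\pi\,W(\Ai,\Bi)=1$.

\begin{lemma}\label{lem:stark}
All operators $H_k$ have the same singular Weyl function. They satisfy Hypothesis~\ref{hyp:sep}, and for any two of them $h^{\pm1}$ have order at most $\frac32$ and $\log|h|=O(|z|^{3/2})$ along every nonreal ray.
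\end{lemma}

\begin{proof}
As $x\to+\infty$, the function $\Bi(\xi)+\I\Ai(\xi)$ is asymptotic to a constant multiple of $(-\xi)^{-1/4}\exp(\frac{2\I}3(-\xi)^{3/2})$, which is square integrable when $z\in\C_+$. Hence $M_k(z)=\I\pi$ in $\C_+$ and $d\rho_k=d\lam$. Hypothesis~\ref{hyp:sep} was verified in the proof of Theorem~\ref{thm:mono}. The bounds for $h$ follow from $\cM(r,\Ai)=O(r^{3/2})$ together with \eqref{jensen} and \eqref{submean}.
\end{proof}

No two of these potentials are translates of each other on any interval. Thus $o$ cannot be replaced by $O$ in Hypothesis~\ref{hyp:h}~(b), and superlinear growth cannot be replaced by linear growth in Theorem~\ref{thm:mono}.

Without separation, uniqueness is lost already at exponential type. To see this we use the Gelfand--Levitan theorem in the form given by Levitan and Gasymov \cite[Chap.~I]{lg}. Let $\mu$ be a measure on $[0,\infty)$. There exist a real $q\in L^1_{\mathrm{loc}}[0,\infty)$ and a $k\in\R$ such that the solutions with $u(0)=1$, $u'(0)=k$ satisfy the Parseval identity with respect to $\mu$ if and only if the following two conditions hold. First, $\int g(x)\cos(\sqrt\lam x)dx$ does not vanish $\mu$-a.e.\ for any nonzero $g\in L^2(0,\infty)$ of bounded support. Second,
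\[
\int_{[0,R]}\cos(\sqrt\lam x)\Bigl(d\mu(\lam)-\frac{d\lam}{\pi\sqrt\lam}\Bigr)
\]
converges locally boundedly, as $R\to\infty$, to a locally absolutely continuous function. In this case the minimal operator is nonnegative, hence limit point at $\infty$, and $\mu$ is the spectral measure of the corresponding self-adjoint operator. Let us call such a $\mu$ a \emph{half-line measure}. Both conditions persist if one adds a positive measure on $[0,\infty)$ all of whose moments are finite.

\begin{theorem}\label{thm:exp}
There are operators $H_0$ on $(0,\infty)$ and $H_1$ on $(-\infty,0)$, with solutions $\phi_0$ and $\tilde\phi_1$ of order $\frac12$, such that $\phi_0$ and $\phi_1=\E^{9z}\tilde\phi_1$ give rise to the same spectral measure.
\end{theorem}

\begin{proof}
We start from the potential $\E^{2x}$ on $(0,\infty)$. Its square integrable solution is the Macdonald function
\[
u(z,x)=\int_0^\infty\exp(-\E^x\cosh t)\cos(t\sqrt z)\,dt,
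\]
which has order $\frac12$ in $z$. Put $\alpha(z)=u(z,0)$ and $\beta(z)=u'(z,0)$. For $k=0,1$ the zeros of $\beta-k\alpha$ form the spectrum $\Lambda_k\subset(1,\infty)$ for the boundary condition $u'(0)=ku(0)$. The corresponding half-line measure has the masses $w(\lam)=\alpha(\lam)^2/\|u(\lam)\|^2$. The sets $\Lambda_0$ and $\Lambda_1$ are disjoint, and their union $\Lambda$ is the zero set of $P=\beta(\beta-\alpha)$. With a dot for the derivative in $z$, the Lagrange identity gives $|\dot P|=|\alpha\dot\beta-\dot\alpha\beta|=\|u\|^2$ on $\Lambda$.

We need a lower bound for $w\dot P^2=\alpha^2\|u\|^2$. Integrating $(u'^2+(\lam-\E^{2x})u^2)'=-2\E^{2x}u^2$ and using $\beta^2\le\alpha^2$ on $\Lambda$, we find $\lam\alpha^2\ge\|u\|^2$ there. Next, $t^2\le t\sinh t$ and integration by parts show
\[
\int_0^\infty t^2\E^{-\xi\cosh t}dt\le\frac1\xi\int_0^\infty\E^{-\xi\cosh t}dt,\qquad\xi>0.
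\]
Since $\cos(t\sqrt\lam)\ge1-\lam t^2/2$, it follows that for $\xi=\E^x\in[\lam,2\lam]$
\[
u(\lam,x)\ge\frac12\int_0^\infty\E^{-\xi\cosh t}dt\ge\frac12\E^{-2\xi}\ge\frac12\E^{-4\lam}.
\]
Hence $w\dot P^2\ge\|u\|^4/\lam\ge C^{-1}\E^{-17\lam}$ on $\Lambda$, and
\[
\tilde w(\lam):=\frac{\E^{-18\lam}}{w(\lam)\dot P(\lam)^2}=O(\E^{-\lam}),\qquad\lam\in\Lambda.
\]
Therefore both
\be\label{measures}
\rho=\sum_{\lam\in\Lambda_0}w(\lam)\delta_\lam+\sum_{\lam\in\Lambda_1}\tilde w(\lam)\delta_\lam,\qquad
\mu=\sum_{\lam\in\Lambda_0}\tilde w(\lam)\delta_\lam+\sum_{\lam\in\Lambda_1}w(\lam)\delta_\lam
\ee
are half-line measures.

Let $H_0$ be the operator belonging to $\rho$, with $\phi_0(z,0)=1$, so that $\rho_0=\rho$. Let $H_1$ be the mirror image on $(-\infty,0)$ of the operator belonging to $\mu$. Denote by $\chi(z,x)$ its solution which satisfies the boundary condition at $0$ with $\chi(z,0)=1$. Then $\|\chi(\lam)\|^{-2}=\mu(\{\lam\})$ for $\lam\in\Lambda$.

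The spectrum $\Lambda$ of $H_1$ has convergence exponent at most $\frac12$, and a Dirichlet condition at an interior point is a rank one perturbation of the resolvent. So $H_1$ satisfies Hypothesis~\ref{hyp:gen} and has a solution $\tilde\phi_1$ of order $\frac12$. The Wronskian $W(\chi,\tilde\phi_1)$ has order at most $\frac12$ and vanishes exactly on $\Lambda$, where by the Lagrange identity its derivative has modulus $\|\chi\|\,\|\tilde\phi_1\|\ne0$. After multiplying $\tilde\phi_1$ by a constant it therefore equals $P$, and
\be\label{dual}
|\dot P(\lam)|=\|\chi(\lam)\|\,\|\tilde\phi_1(\lam)\|,\qquad\lam\in\Lambda.
\ee
For $\phi_1=\E^{9z}\tilde\phi_1$ and $\lam\in\Lambda$ we conclude
\[
\rho_1(\{\lam\})=\frac1{\|\phi_1(\lam)\|^2}=\frac{\E^{-18\lam}}{\mu(\{\lam\})\dot P(\lam)^2}=\frac{w(\lam)\tilde w(\lam)}{\mu(\{\lam\})}=\rho(\{\lam\}).\qedhere
\]
\end{proof}

In this example $h^{\pm1}$ have order at most one and $\log|h(z)|=9\re z+o(|z|)$ along every nonreal ray. Conditions (ii) and (iii) of Theorem~\ref{thm:main} hold for every $c$, but (i) holds for none, since $a_0=0$ and $a_1=-\infty$. Thus $o$ cannot be replaced by $O$ in Hypothesis~\ref{hyp:h}~(a), and separation cannot be dropped from (b). Looking at the imaginary axis, we also see that sectors of opening exactly $\pi/s$ cannot be admitted in (a).

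A variant of the construction settles the question about $\theta$ from \cite[Sect.~3]{et}.

\begin{corollary}
There is an operator with a solution $\phi$ of order $\frac12$ such that no entire solution $\theta$ with $W(\theta,\phi)=1$ is of finite order.
\end{corollary}

\begin{proof}
In the definition \eqref{measures} of $\mu$ replace $\tilde w(\lam)$ by $\exp(-\E^\lam)$, and construct $H_1$, $\chi$, and $\phi=\tilde\phi_1$ as before. By \eqref{dual},
\[
\phi(\lam,x)=\pm\dot P(\lam)\exp(-\E^\lam)\chi(\lam,x),\qquad\lam\in\Lambda_0.
\]
For fixed $x$ we thus have $\Phi(\lam,x)\le C\exp(\lam-\E^\lam)$ on $\Lambda_0$. The condition $W(\theta,\phi)=1$ then forces $|\theta(\lam,x)|+|\theta'(\lam,x)|\ge C^{-1}\exp(\E^\lam-\lam)$ on $\Lambda_0$.
\end{proof}

Any other $\phi$ of finite order differs from this one by the exponential of a polynomial. Hence this operator lies outside the scope of \cite[Thm.~7.2]{kst} and \cite[Thm.~4.2]{et}, while Corollary~\ref{cor:order} applies to it.

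\begin{thebibliography}{99}

\bibitem{abb} E. Abakumov, A. Baranov, and Yu. Belov, {\em Krein-type theorems and ordered structure for Cauchy--de Branges spaces}, J. Funct. Anal. {\bf 277}, 200--226 (2019).

\bibitem{ben} C. Bennewitz, {\em A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys. {\bf 218}, 131--132 (2001).

\bibitem{db} L. de Branges, {\em Hilbert Spaces of Entire Functions}, Prentice-Hall, Englewood Cliffs, 1968.

\bibitem{eck} J. Eckhardt, {\em Inverse uniqueness results for Schr\"odinger operators using de Branges theory}, Complex Anal. Oper. Theory {\bf 8}, 37--50 (2014).

\bibitem{egnt} J. Eckhardt, F. Gesztesy, R. Nichols, and G. Teschl, {\em Inverse spectral theory for Sturm--Liouville operators with distributional potentials}, J. Lond. Math. Soc. (2) {\bf 88}, 801--828 (2013).

\bibitem{et} J. Eckhardt and G. Teschl, {\em Uniqueness results for one-dimensional Schr\"odinger operators with purely discrete spectra}, Trans. Amer. Math. Soc. {\bf 365}, 3923--3942 (2013).

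\bibitem{ga} D. Gaier, {\em Lectures on Complex Approximation}, Birkh\"auser, Boston, 1987.

\bibitem{gs} F. Gesztesy and B. Simon, {\em On local Borg--Marchenko uniqueness results}, Comm. Math. Phys. {\bf 211}, 273--287 (2000).

\bibitem{gz} F. Gesztesy and M. Zinchenko, {\em On spectral theory for Schr\"odinger operators with strongly singular potentials}, Math. Nachr. {\bf 279}, 1041--1082 (2006).

\bibitem{kst} A. Kostenko, A. Sakhnovich, and G. Teschl, {\em Weyl--Titchmarsh theory for Schr\"odinger operators with strongly singular potentials}, Int. Math. Res. Not. {\bf 2012}, 1699--1747 (2012).

\bibitem{ko} S. Kotani, {\em A remark to the ordering theorem of L. de Branges}, J. Math. Kyoto Univ. {\bf 16}, 665--674 (1976).

\bibitem{lw} M. Langer and H. Woracek, {\em Direct and inverse spectral theorems for a class of canonical systems with two singular endpoints}, arXiv:1510.02635.

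\bibitem{lev} B. Ya. Levin, {\em Lectures on Entire Functions}, Amer. Math. Soc., Providence, 1996.

\bibitem{lg} B. M. Levitan and M. G. Gasymov, {\em Determination of a differential equation by two of its spectra}, Russian Math. Surveys {\bf 19}:2, 1--63 (1964).

\bibitem{re} C. Remling, {\em Schr\"odinger operators and de Branges spaces}, J. Funct. Anal. {\bf 196}, 323--394 (2002).

\bibitem{si} B. Simon, {\em A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. (2) {\bf 150}, 1029--1057 (1999).

\bibitem{te} G. Teschl, {\em Mathematical Methods in Quantum Mechanics; With Applications to Schr\"odinger Operators}, Amer. Math. Soc., Providence, 2009.

\bibitem{ts} M. Tsuji, {\em Potential Theory in Modern Function Theory}, Maruzen, Tokyo, 1959.

\end{thebibliography}

\end{document}
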